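# Optimal Locally Private Frequency Estimation and Heavy Hitters for Longitudinal Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study frequency estimation under local differential privacy (LDP) when the data keep changing. Each of $n$ users holds an element of a domain of size $d$, and changes it at most $k$ times in $T$ steps. The server must publish the frequencies at every step. The static problem is well understood, but for changing data the known upper and lower bounds differ by logarithmic factors in $T$, even when $d=2$.

We determine the optimal error for $\varepsilon\le1$, up to an absolute constant, both with and without interaction. Let $L=\log_2(2T/k)$ and let $\beta$ be the failure probability. Without interaction the optimal error is $\Theta(\varepsilon^{-1}L\sqrt{nk\ln(dT/\beta)})$. With arbitrary interaction it is $\Theta(\varepsilon^{-1}\sqrt{nk(L^2\ln(M/\beta)+\ln d)})$, where $M=\min\{dT,\,k+n\varepsilon^2/L^2\}$. The first bound closes the gap left by Ohrimenko, Wirth and Wu (PODS 2022). The second is attained by a new protocol that detects privately when the population has changed. Both protocols list the heavy hitters in time polynomial in $n$, $T$, $\log d$ and $1/\beta$.

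## 1 Introduction

Locally private frequency estimation is used to find popular URLs and to collect telemetry (Erlingsson et al., 2014; Ding et al., 2017). For a single snapshot, the optimal error is $\Theta(\varepsilon^{-1}\sqrt{n\ln(d/\beta)})$ (Bun et al., 2019). Wu and Wirth (2022) showed that sketching and hierarchical search attain it when $\beta$ is at least inverse polynomial in $n$. Deployed systems, however, collect from the same users again and again, and a fresh run at every step soon exhausts the privacy budget.

Erlingsson et al. (2019) proposed to exploit the fact that a user's value changes rarely. Let $\mathcal D=\{0,\dots,d-1\}$ with $d\ge2$, and let $1\le k\le T$. User $u$ has a sequence $x_u(0),\dots,x_u(T)\in\mathcal D$ with $x_u(0)=0$ and at most $k$ changes. The sequences are fixed in advance and revealed one step at a time. Write $f_t[v]=|\{u:x_u(t)=v\}|$.

**Definition 1.1 (Online $\varepsilon$-LDP protocol).** At step $t$, each user learns $x_u(t)$. The parties then exchange any number of discrete messages, and the server outputs estimates $\hat f_t$. The transcript consists of all messages and the server's coins. The protocol is *$\varepsilon$-LDP* if replacing one user's whole sequence changes the probability of any transcript by a factor of at most $e^\varepsilon$. It is *non-interactive* if users receive nothing except public randomness at the start.

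**Definition 1.2 (Error).** A protocol has *error $\lambda$* if, on every input, with probability at least $1-\beta$, we have $|\hat f_t[v]-f_t[v]|\le\lambda$ for all $t$ and $v$. It outputs a *succinct histogram* if each $\hat f_t$ is given as a list of $O(n/\lambda)$ nonzero entries.

The static problem is the case $T=k=1$. For $d=2$, Ohrimenko, Wirth and Wu (2022) achieve error $O(\varepsilon^{-1}\log T\sqrt{nk\ln(T/\beta)})$. They compare this with the lower bound $\Omega(\varepsilon^{-1}\sqrt{nk\ln(T/k)})$ of Zhou et al. (2022), which leaves a gap of at least $\log T$. Moreover, a server that hears from its users at every step can naturally reply to them, and it was not known what this gains.

> **Research Question:** What is the optimal error for tracking frequencies and heavy hitters over time under LDP, and how much does interaction help?

### 1.1 Our Contributions

We answer both parts. Throughout, $0<\varepsilon\le1$ and $0<\beta\le1/100$. Define

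$$L=\log_2\frac{2T}{k},\qquad M=\min\Big\{dT,\ k+\frac{n\varepsilon^2}{L^2}\Big\},$$

$$\Phi_{\rm non}=\frac{L}{\varepsilon}\sqrt{nk\ln\frac{dT}{\beta}},\qquad \Phi_{\rm int}=\frac1\varepsilon\sqrt{nk\Big(L^2\ln\frac M\beta+\ln d\Big)}.$$

**Theorem 1.3.** *There is an absolute constant $c_0>0$ such that the following hold.*

1. *If $\Phi_{\rm non}\le c_0n$, the optimal error of non-interactive online $\varepsilon$-LDP protocols is $\Theta(\Phi_{\rm non})$.*
2. *If $\Phi_{\rm int}\le c_0n$, the optimal error of arbitrary online $\varepsilon$-LDP protocols is $\Theta(\Phi_{\rm int})$.*

*Both bounds are attained by succinct histograms computed in time $\mathrm{poly}(n,T,\log d,1/\beta)$.*

The hypothesis only asks that the bound be a constant factor below the trivial error $n$. Table 1 compares the theorem with earlier results. It has three consequences.

- **Boolean data.** For $T\ge k^{1+\Omega(1)}$, the protocol of Ohrimenko et al. is optimal among non-interactive protocols. If also $T\le(n\varepsilon^2)^{O(1)}$, it is optimal among all protocols.
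- **Large domains.** Interaction separates the cost of time from the cost of the domain. Once $\ln d\ge L^2\ln(M/\beta)$, the optimal error is $\Theta(\varepsilon^{-1}\sqrt{nk\ln d})$. This does not depend on $T$, and is a factor $L$ below the non-interactive optimum.
- **Long horizons.** Take $k=1$, $d=2$, and constant $\varepsilon$ and $\beta$. The threshold number of users for a small constant relative error is $\Theta(\log^2T)$ with interaction and $\Theta(\log^3T)$ without.

The main new ingredients are the change detector of Section 4 and the lower bounds of Section 6. The non-interactive upper bound is a small modification of known protocols.

| Result | Setting | Error, multiplied by $\varepsilon/\sqrt n$ |
|---|---|---|
| Erlingsson et al. (2019) | $d=2$, non-interactive | $O(k\log^{3/2}T\sqrt{\ln(T/\beta)})$ |
| Ohrimenko et al. (2022) | $d=2$, non-interactive | $O(\sqrt k\log T\sqrt{\ln(T/\beta)})$ |
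| Zhou et al. (2022) | lower bound | $\Omega(\sqrt{k\ln(T/k)})$ |
| **This paper** | any $d$, non-interactive | $\Theta(\sqrt{kL^2\ln(dT/\beta)})$ |
| **This paper** | any $d$, fully interactive | $\Theta(\sqrt{k(L^2\ln(M/\beta)+\ln d)})$ |

*Table 1: Error bounds for longitudinal data.*

## 2 Preliminaries

We write $t\langle h\rangle=2^h\lfloor t/2^h\rfloor$, and $C$ denotes a sufficiently large absolute constant. When protocols with independent private coins are interleaved, their likelihoods multiply, so their privacy parameters add. The next two facts are variants of results of Ohrimenko et al. (2022). Appendix A proves them.

### 2.1 Sparse Randomized Response

**Fact 2.1.** *Suppose a user receives inputs $z_1,z_2,\ldots\in\{-1,0,1\}$ online, at most $K$ of them nonzero. There is a randomizer that replies to each $z_j$ with a sign $y_j$, and is $\varepsilon$-LDP even if the questions are chosen adaptively. For every fixed input sequence, $\mathbb E y_j=\gamma_0z_j$, where $\gamma_0=\Omega(\varepsilon/\sqrt K)$ is a known number.*

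### 2.2 Tracking a Sign

**Fact 2.2.** *Suppose a user holds signs $z(0),\dots,z(T)$ with at most $k$ changes, and $z(0)$ is public. There is a non-interactive online $\varepsilon$-LDP protocol that gives the server, at step $t$, a value $Z(t)$ with $\mathbb E Z(t)=z(t)$ and $|Z(t)|=O(L\sqrt k/\varepsilon)$.*

## 3 Frequency Oracle

**Theorem 3.1.** *There is a non-interactive online $\varepsilon$-LDP protocol with error $O(\Phi_{\rm non})$.*

*Proof.* Give each user an independent public hash function $\sigma_u:\mathcal D\to\{\pm1\}$ with uniform, pairwise independent values. Apply Fact 2.2 to $z_u(t)=\sigma_u(x_u(t))$, and set $\hat f_t[v]=\sum_u\sigma_u(v)Z_u(t)$. The summands are independent and bounded by $O(L\sqrt k/\varepsilon)$, and the summand of $u$ has mean $\mathbf 1[x_u(t)=v]$. Apply Hoeffding's inequality and a union bound over the $dT$ pairs $(t,v)$. ∎

## 4 Checkpoints

The oracle pays for accuracy at all $T$ steps. Yet the frequencies can move by $\alpha n$ only $O(k/\alpha)$ times. The key result of this section finds those times as they happen.

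**Theorem 4.1.** *Let $\alpha\in(0,1)$ and $n\ge CkL^2\ln(k/(\alpha\beta))/(\alpha\varepsilon)^2$. There is an online $\varepsilon$-LDP protocol that decides, during each step, whether that step is a checkpoint. Step $0$ is a checkpoint. With probability at least $1-\beta$:*

1. *there are $O(k/\alpha)$ checkpoints;*
2. *for every $t$, at most $\alpha n$ users change value in $(t_0,t]$, where $t_0\le t$ is the latest checkpoint.*

### 4.1 A General Framework

We reduce the theorem to a problem with one event per user. Let $H\ge2$ be a power of two. User $u$ has an event time $\tau_u\in\{1,\dots,2^H-1\}\cup\{\infty\}$. The *mass* $\nu(I)$ of an interval $I$ is the fraction of users with $\tau_u\in I$. At any time, the server may ask a user about an interval that ends at that time. The answer is a fresh random sign with mean $\gamma\,\mathbf 1[\tau_u\in I]$.

**Lemma 4.2 (Detector).** *Let $\gamma,\mu\in(0,1]$, $\delta\in(0,1/2)$ and $n\ge CH^2\ln(1/\delta)/(\gamma\mu)^2$. There is a procedure that asks each user only about pairwise disjoint intervals and satisfies the following with probability at least $1-\delta$. It raises no alarm while $\nu(0,t]<\mu$, and it raises one no later than the first $t$ with $\nu(0,t]\ge72\mu$.*

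We prove the lemma in Sections 4.2 and 4.3, and first deduce the theorem.

*Proof of Theorem 4.1.* Set $\mu=\alpha/144$ and $\gamma=\varepsilon/(32\sqrt k)$. Let $H\ge2$ be the least power of two with $2^H-1\ge T/k$, so that $H=O(L)$. At each checkpoint, start a new *epoch* and run a fresh detector. A user's event is their first change in the epoch. The next checkpoint occurs at the alarm, or after $2^H-1$ steps if there is none.

**Privacy.** Call an answer *informative* if the interval contains the user's event. A user gives at most one informative answer per epoch, and at most $k$ in all. The user maintains the sum $S$ of $\ln(1+\gamma y)$ over their informative answers $y$. Once $|S|>\varepsilon/4$, the user *retires*, and has $\tau_u=\infty$ in all later epochs.

Each term has absolute value at most $2\gamma$, so $|S|\le\varepsilon/2$ always. The likelihood of the user's $m$ answers is $2^{-m}e^S$. Hence the protocol is $\varepsilon$-LDP.

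**Few users retire.** We may draw each user's $k$ potential informative answers in advance. The terms of $S$ are then independent, with mean in $[0,\gamma^2]$ and variance at most $4\gamma^2$. Since $k\gamma^2\le\varepsilon/8$, Kolmogorov's inequality shows that a partial sum leaves $[-\varepsilon/4,\varepsilon/4]$ with probability at most $4k\gamma^2/(\varepsilon/8)^2=1/4$. These events are independent across users.

For each $t_0$, let $t'$ be the first time, if any, by which more than $\alpha n$ users have changed since $t_0$. This set of users depends only on the data. By Hoeffding's inequality, except with probability $Te^{-\alpha n/8}\le\beta/2$, at least half of each such set never retires.

**Utility.** Let $J=\lceil k/\mu\rceil+k+1$ and $\delta=\beta/(2J)$. Conditioned on the past, each epoch is an instance of Lemma 4.2. So, except with probability $\beta/2$, the detector succeeds in each of the first $J$ epochs that occur.

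Each alarm then accounts for at least $\mu n$ of the at most $kn$ changes, and at most $k$ epochs time out. This proves (1). If an epoch starting at $t_0$ reaches $t'$, its mass is then at least $\alpha/2=72\mu$, so it ends at $t'$. This proves (2). ∎

### 4.2 The Detector

A binary tree with a union bound over all times would need order $H^3$ users, and we can afford only $H^2$. We therefore watch a random selection of time scales with cheap, unreliable tests. A positive test triggers a chain of more reliable tests, which look further into the past and so see more mass.

**Panels.** A *panel* of rate $p$ contains each user with probability $p$. Users are assigned independently, each to at most one panel. This is possible if all the rates sum to at most $1$. We may draw the answers $Y_u(I)$ in advance for all $u$ and $I$. A panel's estimate

$$\hat\nu(I)=\frac1{\gamma pn}\sum_{u\in\text{panel}}Y_u(I)$$

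is then defined whether or not the server asks about $I$. Appendix B proves the following.

**Lemma 4.3.** *Fix distinct panels with rates $p_i$. For each, fix an interval, a direction and a tolerance $\eta_i\in(0,1]$. The probability that every panel errs on its interval, in its direction, by more than its tolerance is at most $\prod_i\exp(-p_in\gamma^2\eta_i^2/4)$.*

**Bands and probes.** Let $\xi=\mu/H$. The *scales* are $0,\dots,H-1$. A *width* is a power of two $w\ge1$ with $2w^4\le H$. A *band* is a set of scales $[h,h+w)$, where $w$ is a width that divides $h$.

One *copy* of the detector draws, for every width $w$, exactly $128w^3$ bands of that width, uniformly and independently. Each drawn band starts a *probe* with stages $i=0,\dots,i_*$, where $2^{i_*}w^4=H$. The parameters are

$$\theta_i=2^iw^4\xi,\qquad s_0=s_1=w,\quad s_i=2^{i-1}w^4\ \ (i\ge2),\qquad q_0=w,\quad q_i=3\ \ (i\ge1).$$

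In particular, $\theta_{i_*}=\mu$ and $s_{i_*+1}=H$. Stage $i$ owns panels $0,\dots,q_i$. Each has tolerance and rate

$$\eta_i=\frac{\theta_i}{2(q_i+1)},\qquad p_i=\frac{80s_{i+1}}{n\gamma^2\eta_i^2}.$$

A stage receives some times as *input ticks*, and passes a subset of them on as *output ticks*. Stage $0$ receives the multiples of $2^h$ that are not multiples of $2^{h+w}$. Stage $i+1$ receives the output ticks of stage $i$.

**Algorithm 1: Stage $i$, on an input tick $t$.**

1. Call $t\langle h+s_i\rangle$ the *origin* of $t$. Ticks with the same origin form a *block*.
2. Close the *gap* $(t',t]$, where $t'$ is the later of the origin and the previous input tick. Number the gaps consecutively within each block.
3. For each $j\le q_i$ such that $2^j$ divides the number of this gap, ask panel $j$ about the union of the last $2^j$ gaps.
4. Let the *run* be the longest sequence of at most $2^{q_i}$ consecutive gaps that ends at $t$, lies in this block, and comes after the previous output tick.
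5. Estimate the mass of the run by splitting it into groups already asked about, at most two from each panel.
6. If the estimate is at least $2\theta_i$, output the tick $t$.

Step 5 is the usual dyadic decomposition. If each group is estimated to within $\eta_i$, the run is estimated to within $\theta_i$. Each panel is asked only about disjoint intervals.

A copy *fires* when the last stage of any of its probes outputs a tick. The detector runs $R$ copies, where $R=O(\ln(1/\delta))$ is odd and $2^{1-R}\le\delta$. It raises the alarm once more than half of them have fired.

**The rates are feasible.** In units of $1/(n\gamma^2\xi^2)$, stage $0$ has total rate $O(w^{-4})$, and stage $i\ge1$ has total rate $O(2^{-i}w^{-4})$. So one copy has total rate $\sum_w128w^3\cdot O(w^{-4})=O(1)$ in these units. The hypothesis of Lemma 4.2 therefore makes the overall sum at most $1$.

### 4.3 Utility Analysis

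Let $t^*$ be the first time with $\nu(0,t^*]\ge72\mu$. Suppose for now that it exists. Define the mass of scale $j$ as

$$m_j=\nu\big(t^*\langle j+1\rangle,\ t^*\langle j\rangle\big].$$

Then $m_j=0$ for $j\ge H$, and $\sum_jm_j\ge72H\xi$. Call a band $[h,h+w)$ *suitable* if

$$\nu\big(t^*\langle h+s_i\rangle,\ t^*\langle h\rangle\big]\ge6\theta_i\qquad\text{for all }0\le i\le i_*.\tag{1}$$

**Lemma 4.4.** *A copy draws a suitable band with probability at least $1-2^{-8}$.*

*Proof.* Call a scale $j$ *good* if $m_j+\dots+m_{j+s-1}\ge24s\xi$ for all $1\le s\le H$. Scanning upwards, cover the other scales greedily by disjoint windows that violate this inequality. These windows lie in $[0,2H)$, so their total mass is at most $48H\xi$. The good scales therefore carry mass at least $24H\xi$.

Call a band of width $w$ *heavy* if its mass is at least $24w^4\xi$. A good scale is itself a heavy band of width $1$. Let $\mathcal B$ be the set of maximal heavy bands that contain a good scale. These bands cover all good scales.

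Every band in $\mathcal B$ is suitable. For $i\le1$, inequality (1) follows from heaviness. For $i\ge2$, we have $2w\le s_i\le H$. The window from the good scale up to $h+s_i-1$ thus has length at least $s_i/2$, and mass at least $12s_i\xi=6\theta_i$.

Next, we claim that $\sum_{B\in\mathcal B}w(B)^4\ge H/16$. The largest width satisfies $w^4\ge H/16$, so this is clear if $\mathcal B$ contains a band of that width. Otherwise, each $B\in\mathcal B$ has a parent band that is not heavy. Its mass is then below $24\cdot16\,w(B)^4\xi$, and the claim follows by summing.

A draw of width $w$ hits a given band of that width with probability $w/H$. So all draws miss $\mathcal B$ with probability at most $\exp(-128\sum_{B\in\mathcal B}w(B)^4/H)\le e^{-8}$. ∎

Let $W_i$ be the set of times $t$ with $t\langle h+s_{i+1}\rangle=t^*\langle h+s_{i+1}\rangle$. Call stage $i$ *accurate* if each of its panels errs by at most $\eta_i$ on every interval whose endpoints are multiples of $2^h$ in $W_i$. For the last stage, we take $W_{i_*}$ to be the whole horizon, which makes sense even if $t^*$ does not exist.

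**Lemma 4.5.** *If a probe has a suitable band and all its stages are accurate, its last stage outputs a tick by time $t^*$.*

*Proof.* Put $t_{-1}=t^*\langle h\rangle$. By (1), this is an input tick of stage $0$ that exceeds $t^*\langle h+s_0\rangle$. We show by induction that stage $i$ outputs a tick $t_i$ with

$$t^*\langle h+s_i\rangle<t_i\le t_{i-1},\qquad \nu(t_i,t_{-1}]\le3(\theta_0+\dots+\theta_i).$$

Stage $i$ receives the tick $t_{i-1}$, whose origin is $t^*\langle h+s_i\rangle$. If it outputs this tick, take $t_i=t_{i-1}$.

Otherwise, by accuracy, its run $(t',t_{i-1}]$ has mass below $3\theta_i$. Hence

$$\nu(t',t_{-1}]<3(\theta_0+\dots+\theta_i)<6\theta_i.$$

By (1), $t'$ is not the origin.

Nor does the run have the full length $2^{q_i}$. For $i=0$, a block has fewer than $2^w$ gaps. For $i\ge1$, each gap contains the run that made stage $i-1$ output the tick closing that gap. That run has its endpoints in $W_{i-1}$, so its mass is at least $\theta_{i-1}$. Eight gaps would therefore have mass at least $8\theta_{i-1}=4\theta_i$.

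The only remaining possibility is that $t'$ is an output tick of stage $i$. Take $t_i=t'$. ∎

*Proof of Lemma 4.2.* Call a copy *successful* if the last stages of all its probes are accurate and, when $t^*$ exists, it has a suitable probe and the first such probe is accurate at every stage. A successful copy fires by time $t^*$, by Lemma 4.5. It fires only on a run of mass at least $\theta_{i_*}=\mu$.

Condition on the drawn bands. Put $s=s_{i+1}$. Accuracy of stage $i$ concerns at most $(q_i+1)4^s\le16^s$ fixed triples of panel, interval and direction. Lemma 4.3 assigns each triple the factor $e^{-20s}$. The values $s_{i+1}$ within a probe are distinct, and a copy has at most $256H$ probes. So the factors relevant to one copy sum to at most

$$\sum_{s\ge1}(16e^{-20})^s+256H(16e^{-20})^H<2^{-8}.$$

Take a union bound over the choice of one failing triple per copy. By Lemma 4.3, any $j$ given copies all have an accuracy failure with probability at most $2^{-8j}$. Thus at least $R/4$ copies have one with probability at most $2^R2^{-2R}$. By Lemma 4.4 and independence, the same bound holds for copies with no suitable probe.

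So, with probability at least $1-2^{1-R}$, more than half of the copies are successful. They all fire by time $t^*$, and every majority of copies includes one of them. ∎

### 4.4 Comparison With Previous Approaches

Dwork et al. (2015) cut time into segments with few events in the central model. They use the sparse vector technique, which needs a trusted curator to keep negative tests secret. In the local model every test is visible, and our chain of stages takes its place. Retirement is a privacy filter in the spirit of Rogers et al. (2016). The covering steps in Lemma 4.4 are discrete forms of the rising sun lemma and the Calderón–Zygmund decomposition.

## 5 Succinct Histogram

**Theorem 5.1.** *Let $\alpha\in(0,1)$. An online $\varepsilon$-LDP succinct histogram with error $\alpha n$ can be computed in time $\mathrm{poly}(n,T,\log d,1/\beta)$:*

1. *interactively, if $n\ge Ck\big(L^2\ln(k/(\alpha\beta))+\ln d\big)/(\alpha\varepsilon)^2$;*
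2. *non-interactively, if $n\ge CkL^2\ln(dT/\beta)/(\alpha\varepsilon)^2$.*

This gives the upper bounds in Theorem 1.3. Part (2) gives error $O(\Phi_{\rm non})$, which is $O(\Phi_{\rm int})$ when $M=dT$. Otherwise, apply part (1) with $\alpha$ a large constant multiple of $\Phi_{\rm int}/n$. It applies because $k/\alpha\le\sqrt{kn\varepsilon^2}/L\le M$. If $\alpha\ge1$, output zero.

### 5.1 The Protocol

Hashing into buckets and then recovering a codeword goes back to Bassily and Smith (2015). Here the saving comes from recovering each bucket's name only once.

Let $\eta=\alpha/10$. Draw a public pairwise independent hash function $\varphi:\mathcal D\to[B]$, where $B$ is the least power of two above $4(k+1)^2/(\eta^2\beta)$. Fix a code $\mathrm{Enc}:\mathcal D\to\{\pm1\}^m$ with $m=O(\log d)$ that corrects a constant fraction $\zeta$ of errors in polynomial time (Justesen, 1972). Give each user a public uniform position $j_u\in[m]$.

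**Algorithm 2.** Each of steps 1–3 uses privacy budget $\varepsilon/3$.

1. Run Theorem 4.1 with parameter $\alpha/2$.
2. Run Theorem 3.1 on the hashed values, treating the checkpoints as its time steps. Its horizon is $\min\{T,\lceil Ck/\alpha\rceil\}$, and we abort if this is exceeded.
3. When the estimate of a bucket $b$ first reaches $4\eta n$, *name* the bucket. Each user submits $\mathbf 1[\varphi(x_u(t))=b]\,\mathrm{Enc}(x_u(t))_{j_u}$ to the randomizer of Fact 2.1, with $K=k+1$. Let $V_u$ be the reply divided by $\gamma_0$. Decode the signs of the sums $\sum_{u:j_u=j}V_u$, for $j\in[m]$.
4. At a checkpoint, list the name and estimate of each bucket whose estimate is at least $4\eta n$. At other steps, repeat the last list, starting from the known $f_0$.

### 5.2 Analysis

*Proof of Theorem 5.1.* A user visits at most $k+1$ buckets, and each bucket is named at most once. So step 3 respects the sparsity bound, and the protocol is $\varepsilon$-LDP. We allow failure probability $\beta/4$ for each of hashing, checkpoints, bucket estimates and naming.

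**Hashing.** Let $\mathrm{wt}(v)$ be the fraction of users who ever hold $v$. The weights sum to at most $k+1$. The *leader* of a bucket is an element of largest weight in it.

If the other elements of some bucket weigh more than $\eta$ in total, then the sum of $\mathrm{wt}(v)\mathrm{wt}(v')$ over colliding ordered pairs $v\ne v'$ exceeds $\eta^2$. That sum has mean at most $(k+1)^2/B$. By Markov's inequality, this happens with probability at most $\beta/4$.

**Bucket estimates.** Condition on $\varphi$ and on the checkpoints, which do not depend on steps 2 and 3. By Theorem 3.1, all bucket estimates have error $O(\varepsilon^{-1}L\sqrt{nk\ln(k/(\alpha\beta))})\le\eta n$.

**Naming.** Condition also on step 2. When $b$ is named, its leader $v$ has at least $2\eta n$ holders, and its other elements have at most $\eta n$. For a fixed $S\subseteq[m]$ with $|S|\ge\zeta m$, the sum

$$\sum_u\mathbf 1[j_u\in S]\,\mathrm{Enc}(v)_{j_u}V_u$$

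therefore has mean at least $\zeta\eta n$. Its terms are independent and bounded by some $G=O(\sqrt k/\varepsilon)$.

If decoding fails, this sum is nonpositive when $S$ is the set of wrong positions, counting ties as wrong. By Hoeffding's inequality, the total failure probability is at most $B2^m\exp(-\zeta^2\eta^2n/(2G^2))\le\beta/4$.

**Error.** At a checkpoint, a listed leader has error at most $2\eta n$. An unlisted element has frequency at most $5\eta n=\alpha n/2$. Each listed bucket holds at least $3\eta n$ users, so the list has size $O(1/\alpha)$. Between checkpoints, frequencies drift by at most $\alpha n/2$. This proves part (1).

**Without interaction.** If $d<k/\alpha$, then $d\le n$. Query Theorem 3.1 on every element and discard estimates below $\alpha n/2$.

Otherwise $\ln B=O(\ln(d/\beta))$. Make every step a checkpoint. Replace the questions in step 3 by running Fact 2.2 on

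$$z_u(t)=\sigma_u(\varphi(x_u(t)))\,\mathrm{Enc}(x_u(t))_{j_u},$$

with fresh pairwise independent signs $\sigma_u$, and take $V_u=\sigma_u(b)Z_u(t)$. Given $j_u$, this has the same mean as before, and now $G=O(L\sqrt k/\varepsilon)$. The same analysis proves part (2). The running times follow from $B=\mathrm{poly}(n,1/\beta)$. ∎

## 6 Lower Bounds

**Theorem 6.1.** *Under the respective hypotheses of Theorem 1.3, every non-interactive protocol has error $\Omega(\Phi_{\rm non})$, and every protocol has error $\Omega(\Phi_{\rm int})$.*

### 6.1 A General Framework

Let $\Pi_t$ be the transcript up to the end of step $t$. Since users have independent coins,

$$\Pr[\Pi_t=z]=p_0(z)\prod_up_u(z\mid x_u).$$

The factor $p_u(z\mid x)$ depends only on $x(1),\dots,x(t)$. By privacy, for every possible $z$, it varies with $x$ by a factor of at most $e^\varepsilon$.

For a distribution $Q$ on sequences, let $P_Q$ be the law of the transcript when the users' inputs are i.i.d. from $Q$. Define

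$$\psi_{u,t}(x)=\frac{p_u(\Pi_t\mid x)}{\mathbb E_{x'\sim Q}\,p_u(\Pi_t\mid x')}-1,\qquad \Delta_t(Q,Q')=\sum_u\mathbb E_{P_Q}\langle Q'-Q,\psi_{u,t}\rangle^2.$$

The quantity $1+\psi_{u,t}(x)$ is the likelihood ratio obtained by fixing user $u$'s input to $x$. So, under $P_Q$, the process $\psi_{u,t}(x)$ is a martingale in $t$ that starts at $0$. Also $|\psi_{u,t}|\le2\varepsilon$ and $\langle Q,\psi_{u,t}\rangle=0$.

**Lemma 6.2.** *For transcripts up to step $t$, $\mathrm{KL}(P_Q\|P_{Q'})\le\Delta_t(Q,Q')$. For non-interactive protocols, also $\mathrm{KL}(P_{Q'}\|P_Q)\le\Delta_t(Q,Q')$.*

*Proof.* We have $P_{Q'}/P_Q=\prod_u(1+y_u)$, where $y_u=\langle Q'-Q,\psi_{u,t}\rangle$. Each $y_u$ has mean zero under $P_Q$, and $y_u\ge e^{-1}-1>-2/3$. In this range $-\ln(1+y)\le-y+y^2$, which proves the first claim.

Without interaction, the users' messages are independent given the public randomness. The divergences then add, and each is at most the $\chi^2$-divergence $\mathbb E y_u^2$. ∎

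**Fact 6.3.** *Let $(P,P',E)$ be a random triple of two laws and an event, and let $N\ge1$. If always $P(E)\ge1/2$, and $\mathbb E\,P'(E)\le4\beta/N$, then $\mathbb E\,\mathrm{KL}(P\|P')\ge\frac16\ln(N/\beta)$.*

This follows from $\mathrm{KL}(P\|P')\ge\frac12\ln(1/P'(E))-\ln2$, Jensen's inequality and $\beta\le1/100$.

**Dividing the budget over time.** Suppose time is split into *periods*, and $Q$ draws the pattern in period $j$ independently from a law $Q_j$. For a step $s$ in period $j$, let $g_{u,s}(y)$ be the $Q$-average of $\psi_{u,s}(x)-\psi_{u,s-1}(x)$ over sequences $x$ with pattern $y$ in that period. This function depends only on the part of $y$ up to step $s$.

Martingale increments are orthogonal. Together with Jensen's inequality, this gives

$$\sum_j\ \sum_{s\in\text{period }j}\mathbb E\sum_yQ_j(y)\,g_{u,s}(y)^2\le4\varepsilon^2.\tag{2}$$

If $Q'$ differs from $Q$ only in period $j$, the increments from earlier periods vanish against $Q'-Q$. So, for $t$ in period $j$, orthogonality gives

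$$\Delta_t(Q,Q')=\sum_u\ \sum_{s\le t,\ s\in\text{period }j}\mathbb E\langle Q'_j-Q_j,\ g_{u,s}\rangle^2.\tag{3}$$

### 6.2 The Hard Instance

Take $\kappa=\lceil k/2\rceil$ periods. Each consists of $\ell$ *slots* of $\ell$ steps, where $\ell=\lfloor\sqrt{T/\kappa}\rfloor$. Values stay constant after the last period. A *cell* is a pair of a slot and a nonzero element. Select $r\le(d-1)\ell$ cells in each period, and let $N=\kappa r$.

In each period, a user follows one of two kinds of pattern.

- The *idle* pattern is $0$ throughout.
- The pattern $(c,\tau)$, for a selected cell $c$ and $\tau\in[\ell]$, is $0$ before step $\tau$ of $c$'s slot. It equals $c$'s element from that step to the end of the period.

This makes at most $2\kappa-1\le k$ changes. The base law $\bar Q$ gives probability $1/2$ to the idle pattern and $1/(2r\ell)$ to each other pattern.

For an integer $t\in(\ell/2,\ell]$, let $A_t=\sum_{i\le t}1/i$, and note that $A_t=\Omega(L)$. The *ramp* $\rho_{c,t}$ is the signed measure with mass $-1$ on the idle pattern and mass

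$$\frac1{A_t\,(t-\tau+1)}\quad\text{on }(c,\tau),\qquad 1\le\tau\le t.$$

Adding $a\rho_{c,t}$ to the law of $c$'s period raises the probability of $c$'s element at step $t$ of the slot by $a$. It changes nothing before the slot, and it does not change the probability of any other nonzero element. Let $\Delta_{c,t}(Q)$ be the value of $\Delta$ for this perturbation of $Q$, evaluated at that step.

**Lemma 6.4.** *If $Q_j\ge\bar Q/2$ for all $j$, and $a\le1/4$, then the average of $\Delta_{c,t}(Q)$ over the $N$ cells and over $t$ is $O(n\varepsilon^2a^2/(kL^2))$.*

*Proof.* Fix $u$ and $s$, and put $G_c(\tau)=g_{u,s}(c,\tau)-g_{u,s}(\text{idle})$. This vanishes if $s$ precedes step $\tau$ of $c$'s slot, since the two patterns agree up to $s$. So only steps $s$ inside the slot contribute to (3). If $s$ is step $i$ of the slot and $t\ge i$, then

$$\langle\rho_{c,t},g_{u,s}\rangle=\frac1{A_t}\sum_{\tau\le i}\frac{G_c(\tau)}{(t-i)+(i-\tau)+1}.$$

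Hilbert's inequality (Hardy et al., 1952, Chapter IX) states that

$$\sum_{p\ge0}\Big(\sum_{q\ge0}\frac{b_q}{p+q+1}\Big)^2\le\pi^2\sum_{q\ge0}b_q^2.$$

Hence, after averaging over $t$, the pair $(u,s)$ contributes $O(a^2/(\ell L^2))\,\mathbb E\sum_\tau G_c(\tau)^2$ for cell $c$. Since $Q_j\ge\bar Q/2$, the cells of period $j$ satisfy

$$\sum_{c,\tau}G_c(\tau)^2\le2\sum_{c,\tau}g_{u,s}(c,\tau)^2+2r\ell\,g_{u,s}(\text{idle})^2\le8r\ell\sum_yQ_j(y)\,g_{u,s}(y)^2.$$

Sum over $s$ and $u$ using (2), and divide by $N=\kappa r$. ∎

### 6.3 Proof of Theorem 6.1

In the non-interactive case, set $\Lambda=\ln(dT/\beta)$ and $r=(d-1)\ell$. In the interactive case, set

$$\Lambda=\ln(M/\beta),\qquad r=\min\Big\{(d-1)\ell,\ \Big\lfloor\sqrt{n\varepsilon^2/(kL^2\Lambda)}\Big\rfloor\Big\}.$$

In both cases, Appendix C verifies that

$$N\le\beta e^\Lambda\qquad\text{and}\qquad\ln(N/\beta)\ge\Lambda/4.\tag{4}$$

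Let $a=c_1L\sqrt{k\Lambda/(n\varepsilon^2)}$, for a small constant $c_1\le1/4$. Lemma 6.4 then gives the bound $O(c_1^2\Lambda)$. Assume that $kL^2/\varepsilon^2\ge16/c_1^2$, so that $na^2\ge16\Lambda$. Appendix E treats the remaining case.

Suppose, for contradiction, that the protocol has error less than $an/4$. Draw the inputs i.i.d. from any law, and fix any set of at most $\beta e^\Lambda$ pairs (step, element). By Hoeffding's inequality, except with probability $2\beta e^{\Lambda}e^{-na^2/8}\le\beta$, all their frequencies are within $an/4$ of their means. Therefore:

($\ast$) With probability at least $1-2\beta$, all these estimates are at distance less than $an/2$ from the mean frequencies.

We order pairs by step, and then by element.

**Non-interactive protocols.** Let $Q$ use $\bar Q$ in every period. *Flag* a pair with a nonzero element if its estimate exceeds its mean frequency under $Q$ by at least $an/2$. Let $E_{c,t}$ be the event that the first flag lies in cell $c$, no later than step $t$ of its slot.

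Here ($\ast$) covers all $dT$ pairs. So $E_{c,t}$ has probability at least $1-2\beta$ under the perturbation $(c,t)$. Under $Q$, some flag appears with probability at most $2\beta$, and the events for different cells are disjoint. Thus $E_{c,t}$ has average probability at most $2\beta/N$ under $Q$.

By Fact 6.3 and (4), the average divergence is at least $\Lambda/24$. By the second part of Lemma 6.2, it is $O(c_1^2\Lambda)$. This is a contradiction for small $c_1$.

**Interactive protocols.** Only the first part of Lemma 6.2 is now available, so we count missed ramps instead of false flags.

Draw a configuration $\omega$ as follows. Each cell $c$ is independently *active* with probability $1/2$, and an active cell receives a uniform $t_c$. Let $Q^\omega$ be the base law plus $a\rho_{c,t_c}$ for every active cell. Since $ra\le1/4$, we have $Q^\omega_j\ge\bar Q/2$. Write $P_\omega$ for the law of the transcript.

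Associate with each active cell the pair (step $t_c$ of its slot, its element). Call such a pair *wrong* if its estimate differs from its mean frequency under $Q^\omega$ by at least $an/2$. Let $E_{\omega,c}$ be the event that the pair of $c$ is the first wrong one. This event is determined by the transcript up to that step. By ($\ast$),

$$\sum_{c\text{ active}}P_\omega(E_{\omega,c})\le2\beta.$$

Let $\omega-c$ be the configuration with $c$ deactivated. Deactivation leaves the means at all earlier pairs unchanged, and lowers the mean at the pair of $c$ by $an$. Hence $P_{\omega-c}(E_{\omega,c})\ge1-2\beta$.

Now choose $c$ uniformly, and draw $\omega$ conditioned on $c$ being active. Then $\mathbb E\,P_\omega(E_{\omega,c})\le4\beta/N$. For transcripts up to the step of $c$'s pair, Fact 6.3 gives

$$\mathbb E\,\mathrm{KL}(P_{\omega-c}\|P_\omega)\ge\Lambda/24.$$

On the other hand, Lemma 6.2 bounds this divergence by $\Delta_{c,t_c}(Q^{\omega-c})$. Given $c$, the configuration $\omega-c$ follows the prior conditioned on an event of probability $1/2$, and $t_c$ is independent of it. So the expectation is at most twice the bound of Lemma 6.4, which is $O(c_1^2\Lambda)$. This is again a contradiction.

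We have shown that the error is $\Omega(\varepsilon^{-1}L\sqrt{nk\Lambda})$ in both models. For $\Phi_{\rm int}$, it remains to prove the bound $\Omega(\varepsilon^{-1}\sqrt{nk\ln d})$ when $\ln d\ge C_2L^2\Lambda$, for a large constant $C_2$. Appendix D does so. ∎

### 6.4 Comparison With Previous Approaches

Factorizing the transcript likelihood is standard for interactive LDP; see Duchi and Rogers (2019). Edmonds et al. (2020) use factorization norms to show that non-interactive threshold queries need $\Omega(\log^2T)$ users. Hilbert's inequality plays the role of that norm bound here.

Their bound cannot extend to interactive protocols in the offline setting, where $O(\log T)$ users suffice to locate a quantile (Aamand et al., 2025). Our argument survives interaction because a user's answer cannot depend on a change that has not yet happened. It also splits the budget among the $k$ changes, and adds the factor $\sqrt\Lambda$.

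## 7 Related Work

**Static Data.** Efficient succinct histograms were developed by Bassily and Smith (2015), Bassily et al. (2017), Bun et al. (2019), and Wu and Wirth (2022). The last three achieve near-linear server time, whereas we claim only polynomial time.

**Evolving Data.** Joseph et al. (2018) track heavy hitters when users repeatedly sample from distributions that change rarely. We make no distributional assumption. Aamand et al. (2025) ask whether offline non-interactive quantile estimation needs $\log^3T$ users. Our lower bounds use the online requirement, so they do not settle that question. We also leave open $\varepsilon>1$, approximate privacy, and accuracy on data chosen adaptively from earlier outputs.

**The Central Model.** Continual counting with a trusted curator originates with Dwork et al. (2010) and Chan et al. (2011). Cohen et al. (2024) prove a lower bound for streams with few events. Bairaktari et al. (2026) and Harrison and Leeman (2026) show that the binary tree mechanism is optimal in that model. We do not use these lower bounds.

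## References

- A. Aamand, F. Boninsegna, A. Gentle, J. Imola, R. Pagh (2025). Lightweight protocols for distributed private quantile estimation. arXiv:2502.02990.
- K. Bairaktari, M. E. Dahl, K. G. Larsen (2026). The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876.
- R. Bassily, K. Nissim, U. Stemmer, A. Thakurta (2017). Practical locally private heavy hitters. NeurIPS.
- R. Bassily, A. Smith (2015). Local, private, efficient protocols for succinct histograms. STOC.
- M. Bun, J. Nelson, U. Stemmer (2019). Heavy hitters and the structure of local privacy. ACM Trans. Algorithms.
- T.-H. H. Chan, E. Shi, D. Song (2011). Private and continual release of statistics. ACM TISSEC.
- E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer (2024). Lower bounds for differential privacy under continual observation and online threshold queries. arXiv:2403.00028.
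- B. Ding, J. Kulkarni, S. Yekhanin (2017). Collecting telemetry data privately. NeurIPS.
- J. Duchi, M. Jordan, M. Wainwright (2018). Minimax optimal procedures for locally private estimation. JASA.
- J. Duchi, R. Rogers (2019). Lower bounds for locally private estimation via communication complexity. COLT.
- C. Dwork, M. Naor, T. Pitassi, G. Rothblum (2010). Differential privacy under continual observation. STOC.
- C. Dwork, M. Naor, O. Reingold, G. Rothblum (2015). Pure differential privacy for rectangle queries via private partitions. ASIACRYPT.
- A. Edmonds, A. Nikolov, J. Ullman (2020). The power of factorization mechanisms in local and central differential privacy. STOC.
- Ú. Erlingsson, V. Feldman, I. Mironov, A. Raghunathan, K. Talwar, A. Thakurta (2019). Amplification by shuffling. SODA.
- Ú. Erlingsson, V. Pihur, A. Korolova (2014). RAPPOR. CCS.
- G. H. Hardy, J. E. Littlewood, G. Pólya (1952). *Inequalities*, 2nd ed.
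- C. Harrison, E. Leeman (2026). Tight lower bounds for differentially private continual counting. arXiv:2609.17650.
- M. Joseph, A. Roth, J. Ullman, B. Waggoner (2018). Local differential privacy for evolving data. NeurIPS.
- J. Justesen (1972). A class of constructive asymptotically good algebraic codes. IEEE Trans. Inf. Theory.
- O. Ohrimenko, A. Wirth, H. Wu (2022). Randomize the future. PODS. arXiv:2112.12279.
- R. Rogers, A. Roth, J. Ullman, S. Vadhan (2016). Privacy odometers and filters. NeurIPS.
- H. Wu, A. Wirth (2022). Asymptotically optimal locally private heavy hitters via parameterized sketches. AISTATS.
- M. Zhou, T. Wang, T-H. H. Chan, G. Fanti, E. Shi (2022). Locally differentially private sparse vector aggregation. arXiv:2112.03449.

## Supplementary Material

### A. Proofs for Section 2

*Proof of Fact 2.1.* We combine the precomputed noise of Ohrimenko et al. with the majority tilt of Duchi et al. (2018). Increase $K$ by one if necessary to make it odd. Let $\rho=\tanh(\varepsilon/2)$, and draw $b\in\{\pm1\}^K$ with probability $2^{-K}(1+\rho\,\mathrm{Maj}(b))$. Reply to the $i$-th nonzero input $z$ with $zb_i$. Reply to a zero input with a uniform sign.

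For any inputs, a given string of $m$ replies has probability between $(1-\rho)2^{-m}$ and $(1+\rho)2^{-m}$. The transcript determines the questions, so this proves privacy under adaptivity. Finally,

$$\gamma_0=\mathbb E b_i=\rho\,2^{-(K-1)}\binom{K-1}{(K-1)/2}=\Omega(\varepsilon/\sqrt K).\qquad∎$$

*Proof of Fact 2.2.* Let $J=\lceil\log_2(T/k)\rceil$. The user announces a uniform level $j\in\{0,\dots,J\}$. At each positive multiple $t$ of $2^j$, the user submits a value to Fact 2.1. The value is $(z(t)-z(t-2^j))/2$ if $j<J$, and $z(t)$ if $j=J$. In either case at most $k$ inputs are nonzero. Now

$$z(t)=z(t\langle J\rangle)+\sum_{j<J}\big(z(t\langle j\rangle)-z(t\langle j+1\rangle)\big).$$

There is one term per level. Each term is either publicly known, or equals once or twice a single input of its level. Keep the known terms. If the term of the user's level is unknown, add the corresponding multiple of the reply, scaled by $(J+1)/\gamma_0$. The result is unbiased and is bounded by $1+2(J+1)/\gamma_0$. ∎

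### B. Proof of Lemma 4.3

Let $X_{u,i}$ be user $u$'s answer on the $i$-th interval, multiplied by the $i$-th direction, if $u$ belongs to panel $i$. Let it be $0$ otherwise. Then $\mathbb E X_{u,i}^2=p_i$, and for each $u$ at most one $X_{u,i}$ is nonzero. With $\lambda_i=\gamma\eta_i/2\le1$, we get

$$\mathbb E\exp\Big(\sum_i\lambda_iX_{u,i}\Big)=1+\sum_i\mathbb E\big(e^{\lambda_iX_{u,i}}-1\big)\le\exp\sum_i\big(\lambda_i\mathbb E X_{u,i}+\lambda_i^2p_i\big).$$

On the event in question, $\sum_u(X_{u,i}-\mathbb E X_{u,i})>\gamma p_in\eta_i$ for every $i$. The users are independent, so Markov's inequality bounds its probability by

$$\exp\sum_i\big(\lambda_i^2p_in-\lambda_i\gamma p_in\eta_i\big)=\prod_i\exp(-p_in\gamma^2\eta_i^2/4).\qquad∎$$

### C. Proof of Inequality (4)

We have $\kappa\ell\ge\sqrt T/2$ and $d-1\ge\sqrt d/2$. So $\sqrt{dT}/4\le\kappa(d-1)\ell\le dT$, which settles the non-interactive case.

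In the interactive case, let $X=\sqrt{n\varepsilon^2/(kL^2\Lambda)}$. The hypothesis on $\Phi_{\rm int}$ gives $X\ge1$. Since $kX\le k+n\varepsilon^2/L^2$, we have $N\le M=\beta e^\Lambda$.

Also $N\ge\min\{\sqrt{dT},kX\}/4$, and therefore $N^2\ge M/(32\Lambda)$. It follows that

$$\ln(N/\beta)\ge\tfrac12\big(\Lambda-\ln(32\beta\Lambda)\big)\ge\Lambda/4.\qquad∎$$

### D. The Domain Term

Suppose $\ln d\ge C_2L^2\Lambda$, where $\Lambda=\ln(M/\beta)$. Then $M<dT$, so $n\varepsilon^2\le L^2M$. For large $C_2$, this gives $n\varepsilon^2\le\sqrt d$. For a small constant $c_2$, set

$$r=\Big\lceil c_2^{-1}\sqrt{n\varepsilon^2/(k\ln d)}\Big\rceil,\qquad a=\frac1{2r},\qquad m=\lfloor d/r\rfloor.$$

Thus $a=\Theta(c_2\sqrt{k\ln d/(n\varepsilon^2)})$. Taking $C_2$ large in terms of $c_2$ ensures that $m\ge\max\{8,\sqrt d/2\}$. Identify $[r]\times[m]$ with a subset of $\mathcal D$.

Use the steps $1,\dots,k$ as periods of length one. For $\omega\in[m]^{k\times r}$, let $Q_j^\omega$ put mass $a/m$ on every pair $(b,v)$, and an extra mass $a$ on each *planted* pair $(b,\omega_{jb})$.

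The hypothesis $\Phi_{\rm int}\le c_0n$ gives $an=\Omega((c_2/c_0)\ln d)$. Also $\ln(kd/\beta)\le2\ln d$. Take $c_0$ small. By Chernoff bounds, except with probability $\beta$, all planted pairs have frequency at least $3an/4$, and all others have frequency at most $an/4$.

Suppose the error is less than $an/4$. Taking the largest estimate in each group $b$ at each step then recovers $\omega$ with probability at least $1-2\beta$.

Draw $\omega$ and $(j,b)$ uniformly. Obtain $\omega'$ by replacing $\omega_{jb}$ with a uniform different value $v'$. Let $E$ be the event that the recovered array agrees with $\omega'$ in all steps up to $j$. Then $P_{\omega'}(E)\ge1-2\beta$.

For fixed $\omega$, the $kr(m-1)$ possible events $E$ are disjoint, and each implies a failure under $P_\omega$. By Fact 6.3, for transcripts up to step $j$,

$$\mathbb E\,\mathrm{KL}(P_{\omega'}\|P_\omega)=\Omega(\ln d).$$

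Given $(j,b)$, the pair $(\omega,\omega')$ is exchangeable, so we may reverse the divergence. By Lemma 6.2 and (3),

$$\mathrm{KL}(P_\omega\|P_{\omega'})\le2a^2\sum_u\mathbb E\big[g_{u,j}(b,v')^2+g_{u,j}(b,\omega_{jb})^2\big].$$

Planted pairs have mass at least $1/(2r)$, and all pairs have mass at least $1/(2rm)$. So the average of the bracket over $b$ and $v'$ is at most $6\sum_yQ^\omega_j(y)g_{u,j}(y)^2$. Averaging over $j$ and applying (2) gives $O(n\varepsilon^2a^2/k)=O(c_2^2\ln d)$.

This is a contradiction for small $c_2$. The error is therefore at least $an/4=\Omega(\varepsilon^{-1}\sqrt{nk\ln d})$. ∎

### E. The Remaining Case

Suppose $kL^2/\varepsilon^2<16/c_1^2$. Then $k$, $T$ and $1/\varepsilon$ are bounded, and both $\Phi_{\rm non}$ and $\Phi_{\rm int}$ are $\Theta(\sqrt{n\ln(d/\beta)})$. This is the static bound of Bun et al. (2019). We include a proof that covers interactive protocols.

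Let $a=c_3\sqrt{\ln(d/\beta)/n}$ for a small constant $c_3$. Under $Q^0$, every user stays at $0$. Under $Q^v$, for $v\ne0$, each user independently moves to $v$ at step $1$ with probability $a$. For small $c_0$, we have $an\ge8\ln(1/\beta)$. So at least $an/2$ users move, except with probability $\beta$.

Suppose the error is $\lambda<an/4$. Let $E_v$ be the event that $v$ is the only nonzero element whose estimate at step $1$ exceeds $\lambda$. Then $P_{Q^v}(E_v)\ge1-2\beta$, while $\sum_vP_{Q^0}(E_v)\le\beta$.

By Fact 6.3, the average of $\mathrm{KL}(P_{Q^v}\|P_{Q^0})$ is at least $\frac16\ln((d-1)/\beta)$. By Lemma 6.2 and $|\psi_{u,1}|\le2\varepsilon$, it is at most $16n\varepsilon^2a^2\le16c_3^2\ln(d/\beta)$. This is a contradiction for small $c_3$. ∎
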